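# Learning the Linear Quadratic Regulator from One Trajectory with Minimax Sampling Complexity and Logarithmic Dependence on Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average-cost linear quadratic regulator (LQR) with $n$ states, $m$ inputs and unknown dynamics, learned along one trajectory from a stable initial gain. Existing methods reach accuracy $\varepsilon$ with $\tilde O(1/\varepsilon)$ samples, but the hidden constant is a high power of various system parameters. We show that only two parameters matter in the leading term: the time constant $\tau_*$ of the optimal closed loop and the norm $p$ of the noise-weighted Riccati solution. Our method uses $\tilde O(m(n+m)\tau_*p/\varepsilon)$ samples plus explicit lower-order terms. All other norms and condition numbers enter only logarithmically, and the running cost stays within an absolute constant factor of the cost of the initial gain. For $m\le n$ we prove a matching lower bound for every method, even with unbounded inputs. The method probes the system where the uncertainty per unit of cost is largest and then applies certainty equivalence.

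**Keywords.** linear quadratic regulator, sampling complexity, minimax lower bound, certainty equivalence, experiment design

**MSC codes.** 93C05, 93E35, 62C20

## 1. Introduction

The linear quadratic regulator (LQR) has been a reference problem in optimal control since the work of Kalman [8]. With known dynamics, the optimal feedback $u_t=-K^*x_t$ comes from the solution $P$ of an algebraic Riccati equation. With unknown dynamics, LQR has become the standard test of how much data is needed to control a system with continuous states and actions.

The dependence on the accuracy $\varepsilon$ is well understood. Among *model-based* methods, the rate $O(1/\varepsilon^2)$ of [5] was improved to $O(1/\varepsilon)$ in [13]. Among *model-free* methods, a line of work starting with [6] led to the actor-critic method of Ju, Kotsalis and Lan [7]. It needs $\tilde O(1/\varepsilon)$ samples from a single trajectory, given only a stable gain $K_0$.

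The dependence on the system is not well understood. Writing $J$ for the average cost, the bound of [7] is
$$\tilde O\big(J(K_0)^{23}\,m^4(n+m)/\varepsilon\big),$$
with further dependence on the system matrices hidden. Its authors suspect that the power of $J(K_0)$ is too large. Model-based guarantees have a similar form. The perturbation bound of [16] loses a factor $\|P\|^8$ and applies once the model error is of order $\|P\|^{-5}$. Such constants can be exponential in $n$, even for a chain of integrators [17]. For finite Markov decision processes, the exact dependence on the horizon has long been known [2].

In this paper we determine the corresponding dependence for LQR. Let $d=n+m$. Let $\tau_0$ and $\tau_*$ be the time constants of the closed loops under $K_0$ and $K^*$. Let $p=\|\Psi^{1/2}P\Psi^{1/2}\|\le J(K^*)$, where $\Psi$ is the noise covariance. Our contributions are as follows.

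1. **Upper bound** (Theorem 4.4 and Corollary 4.5). For $\varepsilon\le p$, we obtain $J(\hat K)-J(K^*)\le\varepsilon$ with high probability from
$$\tilde O\Big(\frac{md\,\tau_*\,p}{\varepsilon}+d^2\tau_*\sqrt{\frac p\varepsilon}+d^2\tau_0\Big)\tag{1.1}$$
samples. Here $\tilde O$ hides only absolute constants and logarithms. The average cost while learning is $O(J(K_0))$, and the method is not told $\tau_0$, $\tau_*$ or $p$.

2. **Lower bound** (Theorem 5.1). For $m\le n$, every method needs $\Omega(mn\tau_*p/\varepsilon)$ samples. When $\tau_0=O(\tau_*)$, this matches (1.1) for $\varepsilon\le c\,p\,(m/n)^2$, where $c$ is an absolute constant. In particular it matches for all $\varepsilon\le cp$ when $m$ is proportional to $n$.

3. **White noise is not enough** (Proposition 5.2). At a comparable running cost, adding white noise to $K_0$ can require a number of samples polynomial in the conditioning. Our method needs a polylogarithmic number.

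Two consequences explain the role of the earlier constants. First, $J(K_0)$ affects the $1/\varepsilon$ term only through a logarithm. If the whole bound is expressed through $J(K_0)$, the correct exponent is $2$ rather than $23$. Second, for every system, a gain within a factor $1+\varepsilon$ of optimal is found with a number of samples polynomial in the dimension, $1/\varepsilon$, the inverse spectral gaps of the two closed loops, and the *logarithm* of the size of the data. To the best of our knowledge, all earlier finite-sample guarantees for LQR depend polynomially on the conditioning.

Our method is model-based, and we do not claim (1.1) for a model-free method. The lower bound applies to both kinds.

The paper is organized as follows. Section 2 formulates the problem and reviews related works. Section 3 analyzes the controller, assuming that the data satisfy a coverage condition. Section 4 shows how to collect such data and proves the main theorem. Section 5 gives the lower bounds.

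## 2. Preliminaries, problem formulation, and related works

### 2.1. Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\rho(\cdot)$ for the spectral radius. For $M\succeq0$, let $\|x\|_M^2=x^\top Mx$. For sequences $f,g$ of vectors or matrices, let
$$\langle f,g\rangle=\sum_t\mathrm{Tr}(f_t^\top g_t),\qquad \|f\|_M^2=\langle f,Mf\rangle,\qquad \|f\|_2=\|f\|_I.$$
Matrices act on sequences term by term, and $(h*\nu)_t=\sum_{j=0}^th_j\nu_{t-j}$. The letter $c$ denotes an absolute positive constant that may change from line to line.

### 2.2. Linear systems and quadratic control

Consider the system
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_0=0,$$
with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$, independent $w_t\sim\mathcal N(0,\Psi)$, and stage cost $x_t^\top Qx_t+u_t^\top Ru_t$. The positive definite matrices $Q,R,\Psi$ are known, while $A$ and $B$ are not. Replacing $x$ by $\Psi^{-1/2}x$ leaves all costs unchanged, so **we assume $\Psi=I$ from now on**. Put
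$$z_t=(x_t,u_t),\qquad \Theta=[A\ \ B],\qquad C=\mathrm{diag}(Q,R).$$

Let $L_K=A-BK$, and let $\mathcal S=\{K:\rho(L_K)<1\}$ be the set of stable gains. For $K\in\mathcal S$, let $P_K$ solve
$$P_K=Q+K^\top RK+L_K^\top P_KL_K.\tag{2.1}$$
The average cost of $u=-Kx$ is $J(K)=\mathrm{Tr}\,P_K$. We set $J(K)=\infty$ outside $\mathcal S$. Since $Q\succ0$, equation (2.1) has a positive semidefinite solution only if $K\in\mathcal S$.

The Riccati equation can be written as
$$(C+\Theta^\top P\Theta)\begin{bmatrix}I\\-K^*\end{bmatrix}=\begin{bmatrix}P\\0\end{bmatrix}.\tag{2.2}$$
For stabilizable $\Theta$, it has exactly one solution $(P,K^*)$ with $P\succeq0$. This solution depends continuously on $\Theta$, the gain $K^*$ minimizes $J$, and $P=P_{K^*}$ [10]. We abbreviate
$$J^*=J(K^*),\quad J_0=J(K_0),\quad p=\|P\|,\quad L_*=L_{K^*},\quad G=R+B^\top PB.$$

**Assumption 2.1.** We are given a gain $K_0$ and a number $\kappa\ge2$ such that $\|\Theta\|\le\kappa$, $\|K_0\|\le\kappa$ and $\kappa^{-1}I\preceq C\preceq\kappa I$. Moreover, for some unknown $\tau_0,\tau_*\ge1$ and all $t\ge0$,
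$$\|L_{K_0}^t\|\le\kappa e^{-t/\tau_0},\qquad \|L_*^t\|\le\kappa e^{-t/\tau_*}.$$

This is the usual strong stability condition [4], and every system with a stable $K_0$ satisfies it for some constants. Our bounds involve only $\ln\kappa$, so a very crude $\kappa$ is enough.

A *trajectory* is a square-summable sequence $y_t=(x_t,u_t)$, $t\ge0$, with $x_{t+1}=\Theta y_t$. Let $\mathcal Y$ be the space of trajectories with $x_0=0$. Let $\mathcal Y^n$ be the space of $d\times n$ matrix sequences whose columns lie in $\mathcal Y$. For $K\in\mathcal S$, define
$$Z^K_t=\begin{bmatrix}I\\-K\end{bmatrix}L_K^t,\qquad Z^0=Z^{K_0},\qquad Z^*=Z^{K^*}.$$
Then $J(K)=\|Z^K\|_C^2$ and $Z^K-Z^*\in\mathcal Y^n$. The next two lemmas are forms of classical facts [23]. Their short proofs are in Appendix A.

**Lemma 2.2.** *Let $M,X$ be symmetric and let $K\in\mathcal S$ satisfy $(M+\Theta^\top X\Theta)\begin{bmatrix}I\\-K\end{bmatrix}=\begin{bmatrix}X\\0\end{bmatrix}$. Then for every $x$ and every trajectory $y$ with initial state $x'$,*
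$$\langle y,MZ^Kx\rangle=x'^\top Xx.$$

**Lemma 2.3.** *Let $h_0=\begin{bmatrix}0\\G^{-1/2}\end{bmatrix}$ and $h_j=Z^*_{j-1}BG^{-1/2}$ for $j\ge1$. The map $\nu\mapsto y=h*\nu$ is a bijection from square-summable sequences in $\mathbb R^m$ onto $\mathcal Y$. Its inverse is $\nu_t=G^{1/2}(u_t+K^*x_t)$, and $\|y\|_C=\|\nu\|_2$. For $K\in\mathcal S$,*
$$J(K)-J^*=\|Z^K-Z^*\|_C^2.$$

### 2.3. Related works

The quadratic dependence of the cost gap on the model error is due to [13], and was sharpened in [16] and [15]. A frequency-domain treatment of Riccati perturbations appears in [14]. Like [16], we move along the segment from the true model to the estimate. Converting a model error into a cost error through a value function is the idea behind the simulation lemma [9].

The closest work on exploration is [21], which builds on [20]. For open-loop stable systems with a bound on the input energy, it attains the instance-optimal leading term. That guarantee starts after a burn-in that is polynomial in the system parameters. Our guarantee is minimax rather than instance-optimal, but its burn-in is $\tilde O(d^2\max\{\tau_0,\tau_*\})$, and it limits the actual stage cost. The greedy determinant argument that we use goes back to sequential experiment design [22] and is standard for linear bandits [1].

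Lower bounds of order $mn/\varepsilon$ appear in [19], and local minimax bounds in terms of system-theoretic quantities appear in [11]. The exponential lower bounds of [17] concern absolute regret, and stabilization without an initial stable gain. They are therefore consistent with our polynomial bound on relative accuracy. Recent model-free work [12] lowers the cost per iteration at the rate $\tilde O(1/\varepsilon)$, and does not address the sharp dependence on the system.

## 3. The controller: Policy optimization via certainty equivalence

Given an estimate $\hat\Theta$, let $(\hat P,\hat K)$ solve (2.2) with $\hat\Theta$ in place of $\Theta$. We measure the error $\Delta=\hat\Theta-\Theta$ against a matrix $\Gamma\succ0$, which will be the Gram matrix of the data. We call $(\Gamma,a)$ a *cover* if $a>0$ and
$$\|y\|_{\Gamma^{-1}}^2\le\frac a{J^*}\|y\|_C^2\quad\text{for all }y\in\mathcal Y,\qquad\quad\|Z^*\|_{\Gamma^{-1}}^2\le a.\tag{3.1}$$
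The first condition says that every inexpensive motion of the system is well represented in the data. Expensive motions need not be. This is why no lower bound on $\sigma_{\min}(\Gamma)$ is required.

Throughout this section, fix a cover and an integer $H_*\ge1$ with $\|L_*^{H_*}\|^2\le\sigma_{\min}(Q)/(8p)$. Define
$$\tilde C=C+\frac pa\Gamma^{-1},\qquad \Pi=\sum_tZ_t^{*\top}\tilde CZ^*_t,\qquad \Xi=\Delta\Gamma^{1/2},\qquad\theta=\sqrt{aH_*}\,\|\Xi\|.$$

**Lemma 3.1.** *We have $P\preceq\Pi$, $\|\Pi\|\le2p$ and $\mathrm{Tr}\,\Pi\le2J^*$. For $y\in\mathcal Y$ and $x\in\mathbb R^n$,*
$$\|\Theta y\|_\Pi^2\le8H_*\|y\|_C^2,\qquad\|\Theta Z^*x\|_\Pi^2\le\tfrac43H_*\|x\|_\Pi^2.$$

*Proof.* By (3.1), $\Pi-P$ is positive semidefinite with trace at most $p\le J^*$. This gives the first three claims.

Since $\|x\|_\Pi=\|Z^*x\|_{\tilde C}$, we have $\|L_*x\|_\Pi\le\|x\|_\Pi$. Since $Q\preceq\Pi\preceq2pI$, the choice of $H_*$ gives $\|L_*^{H_*}x\|_\Pi\le\frac12\|x\|_\Pi$. Hence $\sum_{t\ge1}\|L_*^tx\|_\Pi^2\le\frac43H_*\|x\|^2_\Pi$, which is the last claim.

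Now let $y=h*\nu$ have states $x_t$, and extend all sequences by zero to negative times. Let $y^{(t)}\in\mathcal Y$ be generated by the part of $\nu$ on $[t-H_*,t)$, and let $x'_t$ be its state at time $t$. Then $x_t=L_*^{H_*}x_{t-H_*}+x'_t$. From time $t$ on, $y^{(t)}$ follows $Z^*x'_t$. By (3.1), $p\le J^*$ and Lemma 2.3,
$$\|x'_t\|_\Pi^2\le\|y^{(t)}\|_{\tilde C}^2\le2\|y^{(t)}\|_C^2=2\sum_{j=t-H_*}^{t-1}\|\nu_j\|^2.$$
Taking norms over all $t$ gives $\|\Theta y\|_\Pi\le\frac12\|\Theta y\|_\Pi+\sqrt{2H_*}\,\|y\|_C$. ∎

For symmetric $X$, define
$$E(X)=\hat\Theta^\top X\hat\Theta-\Theta^\top X\Theta=\Delta^\top X\Theta+\Theta^\top X\Delta+\Delta^\top X\Delta.$$
The first-order effect of the error is measured by
$$\mathcal T(\Xi)=\sup\big\{\langle\Delta Y,P\Theta Z^*\rangle+\langle\Theta Y,P\Delta Z^*\rangle\ :\ Y\in\mathcal Y^n,\ \|Y\|_C\le1\big\},\qquad\Delta=\Xi\Gamma^{-1/2}.$$

**Lemma 3.2.** *Let $y\in\mathcal Y$, $Y\in\mathcal Y^n$ and $x\in\mathbb R^n$. For every $\Xi$,*
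$$\mathcal T(\Xi)\le9\theta\sqrt p,\qquad|\langle\Delta Y,P\Delta Z^*\rangle|\le2\theta^2\sqrt p\,\|Y\|_C.$$
*If $\theta\le1/100$ and $-\Pi\preceq X\preceq\Pi$, then also*
$$\begin{aligned}|\langle y,E(X)y\rangle|&\le10\theta\|y\|_C^2,&|\langle y,E(X)Z^*x\rangle|&\le10\theta\|y\|_C\|x\|_\Pi,\\|\langle Z^*x,E(X)Z^*x\rangle|&\le10\theta\|x\|_\Pi^2,&|\langle Y,E(X)Z^*\rangle|&\le10\theta\sqrt p\,\|Y\|_C.\end{aligned}$$

*Proof.* For any sequence $f$,
$$\|\Delta f\|_\Pi^2\le2p\|\Xi\|^2\|f\|_{\Gamma^{-1}}^2=\frac{2\theta^2}{H_*}\cdot\frac pa\|f\|^2_{\Gamma^{-1}}.$$
Together with (3.1) and Lemma 3.1, this gives $\|\Theta f\|_\Pi\le3\sqrt{H_*}\,\alpha_f$ and $\|\Delta f\|_\Pi\le\theta\sqrt{2/H_*}\,\gamma_f$ with the following values.

| $f$ | $\alpha_f$ | $\gamma_f$ |
|---|---|---|
| in $\mathcal Y$ or $\mathcal Y^n$ | $\lVert f\rVert_C$ | $\sqrt{p/J^*}\,\lVert f\rVert_C$ |
| $Z^*x$ | $\lVert x\rVert_\Pi$ | $\lVert x\rVert_\Pi$ |
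| $Z^*$ | $\sqrt{J^*}$ | $\sqrt p$ |

If $-\Pi\preceq X\preceq\Pi$, then $|\langle f,Xg\rangle|\le\|f\|_\Pi\|g\|_\Pi$. So the two linear terms of $\langle f,E(X)g\rangle$ contribute at most $3\sqrt2\,\theta(\gamma_f\alpha_g+\alpha_f\gamma_g)$. The quadratic term contributes at most $2\theta^2\gamma_f\gamma_g$. Every claim follows from the table and $p\le J^*$, with $X=P$ for the first two. ∎

We can now bound the cost gap. The key point is that $\hat K$ satisfies the Riccati equation of the *true* dynamics with the cost matrix $C+E(\hat P)$.

**Theorem 3.3.** *If $\theta\le1/100$, then $\hat\Theta$ is stabilizable, $\hat K\in\mathcal S$, and*
$$\sqrt{J(\hat K)-J^*}\le\tfrac54\,\mathcal T(\Xi)+315\,\theta^2\sqrt p.$$

*Proof.* *Step 1.* Call $\hat\Theta$ *good* if it is stabilizable, $\hat K\in\mathcal S$ and $\hat P\preceq2\Pi$. Suppose first that $\hat\Theta$ is good, and write $E=E(\hat P)$. The last four bounds of Lemma 3.2 then hold for $E$ with $20\theta\le1/5$ in place of $10\theta$.

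Since $C+E+\Theta^\top\hat P\Theta=C+\hat\Theta^\top\hat P\hat\Theta$, Lemma 2.2 applies to $(M,X,K)=(C+E,\hat P,\hat K)$. It also applies to $(C,P,K^*)$. Let $Y=Z^{\hat K}-Z^*$ and $y=Yx\in\mathcal Y$. Then $\langle y,(C+E)Z^{\hat K}x\rangle=0$ and $\langle y,CZ^*x\rangle=0$. Subtracting gives
$$\|y\|_C^2+\langle y,Ey\rangle=-\langle y,EZ^*x\rangle.\tag{3.2}$$
Hence $\|y\|_C\le25\theta\|x\|_\Pi$.

Lemma 2.2 also gives $x^\top\hat Px=\langle Z^*x,(C+E)Z^{\hat K}x\rangle$ and $x^\top Px=\langle Z^{\hat K}x,CZ^*x\rangle$. Therefore
$$|x^\top(\hat P-P)x|=|\langle Z^*x,E(Z^*x+y)\rangle|\le(20\theta+500\theta^2)\|x\|_\Pi^2\le25\theta\|x\|_\Pi^2.\tag{3.3}$$
Summing (3.2) over the coordinate vectors $x$ yields
$$\tfrac45\|Y\|_C^2\le|\langle Y,EZ^*\rangle|.\tag{3.4}$$
Thus $\|Y\|_C\le25\theta\sqrt p$. By (3.3) and Lemma 2.3, a good $\hat\Theta$ satisfies
$$\hat P\preceq\tfrac54\Pi,\qquad J(\hat K)\le2J^*.\tag{3.5}$$

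For the sharper bound, write $E=E(P)+E(\hat P-P)$. By Lemma 3.2 and (3.3),
$$|\langle Y,EZ^*\rangle|\le\big(\mathcal T(\Xi)+2\theta^2\sqrt p+250\theta^2\sqrt p\big)\|Y\|_C.$$
With (3.4) and Lemma 2.3, this is the claimed inequality.

*Step 2.* It remains to show that $\hat\Theta$ is good. Consider the set of $\sigma\in[0,1]$ for which $\Theta+\sigma\Delta$ is good. It contains $0$, and Step 1 applies at each of its points. It is open in $[0,1]$ by (3.5), since stabilizability and stability are open conditions and the Riccati solution is continuous.

To see that it is closed, take good points $\sigma_i\to\sigma$ with Riccati solutions $(\hat P_i,\hat K_i)$. By (3.5), the matrices $\hat P_i$ and $P_{\hat K_i}$ are bounded, and so are the gains $\hat K_i$. Pass to a subsequence along which all three converge. The limits are positive semidefinite solutions of (2.2) for $\Theta+\sigma\Delta$ and of (2.1) for $\Theta$. Since (2.2) implies (2.1) for the same system, the limiting gain stabilizes both systems. So $\sigma$ is good. Hence the set is all of $[0,1]$. ∎

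The function $\mathcal T(\Xi)$ is the Hilbert-space norm of a linear function of $\Xi$. So $\mathcal T^2$ is a positive semidefinite quadratic form on $\mathbb R^{n\times d}$. Its trace determines the effect of a random error.

**Lemma 3.4.** *The trace of $\mathcal T^2$ is at most $22\,m\,p\,aH_*$.*

*Proof.* The trace equals $\mathbb E\,\mathcal T(\Xi)^2$ when $\Xi$ has independent standard Gaussian entries. Let $\check h(\omega)$ and $\check Z(\omega)$ be the Fourier transforms of $h$ and $Z^*$. Let $\int$ denote the average over $\omega\in[0,2\pi]$, and let $\mathsf H$ denote the conjugate transpose. Writing $Y=h*\nu$ and using Parseval's identity,
$$\mathcal T(\Xi)^2\le2\int\|\check h^{\mathsf H}\Gamma^{-1/2}\Xi^\top P\Theta\check Z\|_F^2+2\int\|\check h^{\mathsf H}\Theta^\top P\,\Xi\,\Gamma^{-1/2}\check Z\|_F^2.$$
Since $\mathbb E\|M_1\Xi M_2\|_F^2=\|M_1\|_F^2\|M_2\|_F^2$, we obtain
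$$\mathbb E\,\mathcal T(\Xi)^2\le2\int\|\Gamma^{-1/2}\check h\|_F^2\,\|P\Theta\check Z\|_F^2+2\int\|P\Theta\check h\|_F^2\,\|\Gamma^{-1/2}\check Z\|_F^2.$$

The norm of a convolution operator is the supremum of the norm of its Fourier transform. Also, $\check h$ has $m$ columns and $P^2\preceq p\Pi$. So (3.1) and Lemma 3.1 give, for every $\omega$,
$$\|\Gamma^{-1/2}\check h\|_F^2\le ma/J^*,\qquad\|P\Theta\check h\|_F^2\le8mpH_*.$$
They also give $\int\|P\Theta\check Z\|_F^2\le\frac83pH_*J^*$ and $\int\|\Gamma^{-1/2}\check Z\|_F^2\le a$. The total is at most $2(\frac83+8)\,mpaH_*$. ∎

## 4. The experiment: Data collection via cost-limited probing

We now construct a cover with $a=\tilde O(d/N)$ from $N$ samples. The difficulty is that we do not know in advance which motions are inexpensive. Two inputs of the same size can have costs that differ by a power of $\kappa$.

### 4.1. A probing algorithm for a single trajectory

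Fix a sample budget $N$ and $\delta\in(0,1/2]$, and let $\Lambda=\ln(\kappa N/\delta)$. For absolute constants $c_0,c_1,c_2$, set
$$\beta^2=c_0d\Lambda,\quad S=\lceil c_1d\Lambda\rceil,\quad r=\lceil c_2\beta^2\rceil,\quad H=\Big\lfloor\frac N{6(S+1)(r+1)}\Big\rfloor,\quad W=3H,\quad\ell=rW.$$

A *probe* is a sequence $v=(v_0,\dots,v_{W-1})$ in $\mathbb R^m$ with $v_t=0$ for $t\ge2H$. Its *response* $s(\Theta',v)$ under a model $\Theta'$ is the sequence $s_t=(x_t,u_t)$, $0\le t<W$, defined by
$$x_0=0,\qquad u_t=-K_0x_t+v_t,\qquad x_{t+1}=\Theta's_t.$$

An *epoch* with probe $v$ consists of $r+1$ consecutive blocks of $W$ steps on the real system. At step $i$ of each block we apply $u=-K_0x+v_i$. The state is never reset. The $\ell$ transitions of the last $r$ blocks are *kept*. The Gram matrix and least-squares estimate of a set of kept transitions are
$$V=\kappa^{-2}I+\sum z_tz_t^\top,\qquad\hat\Theta=\Big(\sum x_{t+1}z_t^\top\Big)V^{-1}.$$

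**Algorithm 1 (Cost-limited probing).** Input: $K_0,\kappa,N,\delta$.

1. Run an epoch with $v^0=0$. Let $\hat J$ be the average stage cost of its kept steps, and set $\lambda=2\beta^2W\hat J$.
2. For $k=1,\dots,S$, form $V_k$ and $\hat\Theta_k$ from epochs $0,\dots,k-1$. Run an epoch with a probe $v^k$ that solves
$$\max_v\ \|\hat s\|_{V_k^{-1}}^2\quad\text{subject to}\quad\|\hat s\|_C^2+\lambda\|\hat s\|_{V_k^{-1}}^2\le W\hat J,\qquad\hat s=s(\hat\Theta_k,v).\tag{4.1}$$
3. Run $S+1$ further epochs with the probes $v^0,\dots,v^S$. Form $V$ and $\hat\Theta$ from these *replay* epochs only.
4. Return the gain $\hat K$ that solves (2.2) for $\hat\Theta$, or $K_0$ if $\hat\Theta$ is not stabilizable.

The algorithm uses at most $N$ transitions. The map $v\mapsto\hat s$ is linear and injective, so (4.1) is a generalized eigenvalue problem of size $2mH$. The term with $\lambda$ pays for the possible error in the predicted cost. The replay makes the final design non-adaptive, which saves a factor $d/m$ in the leading term.

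### 4.2. Structural properties of the data

Let $\tau=\max\{\tau_0,\tau_*\}$ and assume
$$N\ge c_3\,d^2\tau\Lambda^3.\tag{4.2}$$
We choose $c_0,c_1,c_2,c_3$ in this order, each sufficiently large. In particular, $S\ge d$ and $r\ge96\beta^2$.

Call a quantity *moderate* if it is at most $e^{c\Lambda}$, where $c$ does not depend on $c_0,\dots,c_3$. Call it *negligible* if it is at most a moderate quantity times $e^{-H/\tau}$. By (4.2), $H/(\tau\Lambda)$ is as large as we wish. So a negligible quantity, multiplied by a fixed number of moderate ones, is as small as we wish.

The numbers $d,\tau,S,r,\ell\le N$ are moderate. So are $J_0$, $1/J^*\le\kappa$, $\|K^*\|\le\sqrt{\kappa J^*}$ and $\|G^{-1}\|\le\kappa$. Hence $\sum_{j\ge H}\|Z_j^0\|$ and $\sum_{j\ge H}\|h_j\|$ are negligible.

Let $s^k=s(\Theta,v^k)$ be the true response to the $k$th probe, and define
$$D_k=\sum_{t<W}s^k_ts_t^{k\top},\qquad\Sigma=\sum_{j<W}Z^0_jZ_j^{0\top},\qquad\Gamma_k=\kappa^{-2}I+\sum_{j<k}(rD_j+\ell\Sigma),\qquad\Gamma=\Gamma_{S+1}.$$

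We need a concentration bound for the moving average $\zeta_t=\sum_{j<W}Z^0_jw_{t-1-j}$, whose covariance is $\Sigma$.

**Lemma 4.1.** *Fix a set of $M$ times $t\ge W$ and vectors $\mu_t$, and let $\bar V=\sum\mu_t\mu_t^\top+M\Sigma$. Let $\delta'\in(0,1)$ and suppose that $\epsilon=c\sqrt{W(d+\ln(1/\delta'))/M}\le1$. Then with probability at least $1-\delta'$,*
$$(1-\epsilon)\bar V\preceq\sum(\mu_t+\zeta_t)(\mu_t+\zeta_t)^\top\preceq(1+\epsilon)\bar V.$$

The next lemma collects the properties of the data. Both lemmas are proved in Appendix B.

**Lemma 4.2.** *With probability at least $1-\delta/2$, the following hold for all $k=1,\dots,S$.*

(a) *All probes, true responses and vectors $z_t$ have moderate norm.*

(b) $\|(\hat\Theta_k-\Theta)V_k^{1/2}\|\le\beta$ *and* $\|(\hat\Theta-\Theta)V^{1/2}\|\le\beta$.

(c) $\frac12\Gamma_k\preceq V_k\preceq2\Gamma_k$ *and* $\frac12J_0\le\hat J\le2J_0$.

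(d) $\|\Gamma^{-1/2}V\Gamma^{-1/2}-I\|\le1/(2\sqrt d)$.

(e) *The noise-driven part $\xi_t=\sum_{j<t}Z_j^0w_{t-1-j}$ of $z_t$ satisfies $\sum_{t<N}\|\xi_t\|_C^2\le cNJ_0$.*

We now show that the probes are inexpensive and that they produce a cover.

**Proposition 4.3.** *On the event of Lemma 4.2, $\|s^k\|_C^2\le4WJ_0$ for all $k$, and $(\Gamma,1500/\ell)$ is a cover.*

*Proof.* *Step 1: predicted and true responses are close.* Fix $k\ge1$ and any probe $v$. Let $s=s(\Theta,v)$ and $\hat s=s(\hat\Theta_k,v)$. The model error acts as a disturbance on the true closed loop, so
$$\hat s_t-s_t=\sum_{j<t}Z_j^0(\hat\Theta_k-\Theta)\hat s_{t-1-j}.$$
For $M\succeq0$, the matrix $M^{1/2}[Z_0^0\ \cdots\ Z^0_{W-1}]$ has squared norm $\|M^{1/2}\Sigma M^{1/2}\|$. Summing over $t<W$ and using (b),
$$\|\hat s-s\|_M^2\le W\,\|M^{1/2}\Sigma M^{1/2}\|\,\beta^2\,\|\hat s\|^2_{V_k^{-1}}.$$
By (c), $V_k\succeq\ell\Sigma/2$ and $\mathrm{Tr}(C\Sigma)\le J_0\le2\hat J$. Taking $M=V_k^{-1}$ and then $M=C$ gives
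$$\|\hat s-s\|_{V_k^{-1}}\le\tfrac12\|\hat s\|_{V_k^{-1}},\qquad\|\hat s-s\|_C^2\le\lambda\|\hat s\|_{V_k^{-1}}^2.\tag{4.3}$$
For $v=v^k$, the constraint in (4.1) now yields $\|s^k\|_C^2\le2W\hat J\le4WJ_0$.

*Step 2: some epoch finds little new information.* We have
$$\det\Gamma_{k+1}\ge\det(\Gamma_k+rD_k)\ge\big(1+r\|s^k\|^2_{\Gamma_k^{-1}}\big)\det\Gamma_k.$$
By (a), $\det\Gamma/\det\Gamma_1\le e^{cd\Lambda}$, which is less than $2^S$ when $c_1$ is large. Hence $\|s^k\|_{\Gamma_k^{-1}}^2\le1/r$ for some $k\in\{1,\dots,S\}$. Fix this $k$.

By (4.3) and (c), the optimal value of (4.1) is at most $8/r$. By homogeneity and (4.3), *every* probe therefore satisfies
$$\|\hat s\|^2_{V_k^{-1}}\le\frac8{\ell\hat J}\Big(\|\hat s\|_C^2+\lambda\|\hat s\|^2_{V_k^{-1}}\Big)\le\frac{16}{\ell\hat J}\|s\|_C^2+\frac{48\beta^2}r\|\hat s\|_{V_k^{-1}}^2.$$
Since $r\ge96\beta^2$, we get $\|\hat s\|^2_{V_k^{-1}}\le32\|s\|_C^2/(\ell\hat J)$. Using $\Gamma^{-1}\preceq2V_k^{-1}$, (4.3) and (c), the true response to every probe satisfies
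$$\|s\|^2_{\Gamma^{-1}}\le\frac{288}{\ell J_0}\|s\|_C^2.\tag{4.4}$$

*Step 3: from probes to all trajectories.* Write $h=h'+h''$, where $h'$ keeps the terms with index $j<H$. Convolution with $h''$ has negligible norm. Recall also that $\|\Gamma^{-1}\|\le\kappa^2$.

First let $\nu$ be supported on $[0,H)$, and let $y=h*\nu$ have terms $(x_t,u_t)$. Take the probe $v_t=u_t+K_0x_t$ for $t<2H$. Its response $s$ equals $y$ before time $2H$, and equals $Z^0_{t-2H}x_{2H}$ afterwards. The state $x_{2H}$ involves only $h''$, and $h'*\nu$ is supported on $[0,2H)$. Thus $s$ and $y$ both differ from $h'*\nu$ by a negligible multiple of $\|\nu\|_2$. Since $\|y\|_C=\|\nu\|_2$, inequality (4.4) gives
$$\|h'*\nu\|^2_{\Gamma^{-1}}\le\frac{300}{\ell J_0}\|\nu\|_2^2.$$

Now split a general $\nu$ into pieces $\nu^i$ supported on $[iH,(i+1)H)$. The last bound holds for each piece by shift invariance. Each time lies in the support of at most two of the sequences $h'*\nu^i$, so the bound holds for $\nu$ with $600$ in place of $300$. Adding $h''*\nu$, we obtain
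$$\|y\|_{\Gamma^{-1}}^2\le\frac{700}{\ell J_0}\|y\|_C^2\qquad\text{for all }y\in\mathcal Y.\tag{4.5}$$
Since $J^*\le J_0$, this gives the first condition in (3.1).

*Step 4: the optimal closed loop.* Since $\Gamma\succeq(S+1)\ell\Sigma$ and $S\ge d$, we have $\mathrm{Tr}(\Gamma^{-1}\Sigma)\le1/\ell$. Adding a negligible tail gives $\|Z^0\|_{\Gamma^{-1}}^2\le2/\ell$. Apply (4.5) to the columns of $Z^0-Z^*$ and use Lemma 2.3:
$$\|Z^*\|_{\Gamma^{-1}}^2\le\frac4\ell+\frac{1400}{\ell J_0}(J_0-J^*)\le\frac{1500}\ell.\qquad∎$$

### 4.3. Combining probing with certainty equivalence to solve LQR

**Theorem 4.4.** *There are absolute constants $c_0,c_1,c_2,c_3,c$ with the following property. Let Assumption 2.1 hold, let $\delta\in(0,1/2]$ and $\Lambda=\ln(\kappa N/\delta)$, and suppose that $N\ge c_3d^2\max\{\tau_0,\tau_*\}\Lambda^3$. Then with probability at least $1-\delta$, Algorithm 1 satisfies:*

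1. *Running cost: the sum of all stage costs is at most $cNJ(K_0)$.*
2. *Stability: $\hat K\in\mathcal S$.*
3. *Accuracy:*
$$J(\hat K)-J^*\le c\,p\left[\frac{md\,\tau_*\Lambda^3}N+\Big(\frac{d^2\tau_*\Lambda^3}N\Big)^2\right].$$

*Proof.* We work on the event of Lemma 4.2. In each block of an epoch with probe $v^k$, the sequence $z_t-\xi_t$ equals $s^k$ up to the negligible effect of earlier blocks. So the first claim follows from (e) and Proposition 4.3.

We apply Section 3 with the cover $(\Gamma,a)$, where $a=1500/\ell$. Since $\ell\ge N/(8(S+1))$, we have $a\le cd\Lambda/N$. Since $p$ is moderate, we may take $H_*=\lceil c\tau_*\Lambda\rceil$. By (b) and (d), the matrix $\Xi=(\hat\Theta-\Theta)\Gamma^{1/2}$ has norm at most $\sqrt2\beta$. Hence
$$\theta^2\le c\,d^2\tau_*\Lambda^3/N,$$
where $c$ does not depend on $c_3$. For large $c_3$ we have $\theta\le1/100$, so Theorem 3.3 applies and gives stability. It remains to bound $\mathcal T(\Xi)$.

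Let $F=\sum w_tz_t^\top$, summed over the kept replay steps. The least-squares formula gives $(\hat\Theta-\Theta)V=F-\kappa^{-2}\Theta$. Therefore
$$\Xi=F\Gamma^{-1/2}+\Xi',\qquad\Xi'=-\kappa^{-2}\Theta\Gamma^{-1/2}+\Xi\big(I-\Gamma^{-1/2}V\Gamma^{-1/2}\big).$$
By (d), $\|\Xi'\|\le1+\beta/\sqrt{d}\le c\sqrt\Lambda$. So Lemma 3.2 gives $\mathcal T(\Xi')^2\le c\,paH_*\Lambda$.

The matrix $\Gamma$, and hence the form $\mathcal T^2$, is determined before the replay begins. Condition on that history, and let $O_1,\dots,O_{nd}$ be an orthonormal eigenbasis of $\mathcal T^2$. Each coordinate
$$\mathrm{Tr}(O_i^\top F\Gamma^{-1/2})=\sum w_t^\top O_i\Gamma^{-1/2}z_t$$
is a martingale with conditionally Gaussian increments. When (d) holds, its total conditional variance is
$$\sum\|O_i\Gamma^{-1/2}z_t\|^2\le\mathrm{Tr}(O_i\Gamma^{-1/2}V\Gamma^{-1/2}O_i^\top)\le2.$$
By the exponential supermartingale inequality, the probability that (d) holds and the coordinate exceeds $u$ in absolute value is at most $2e^{-u^2/4}$. So, outside an event of probability $\delta/2$, all $nd$ squared coordinates are at most $c\Lambda$. Lemma 3.4 then gives $\mathcal T(F\Gamma^{-1/2})^2\le c\,mpaH_*\Lambda$.

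Altogether, $\mathcal T(\Xi)^2\le c\,p\,md\,\tau_*\Lambda^3/N$. Substituting this and the bound on $\theta^2$ in Theorem 3.3 completes the proof. ∎

In the next result, $\tilde O$ hides absolute constants and powers of the logarithms of $\kappa$, $d$, $\tau_0$, $\tau_*$, $1/\delta$ and $1/\varepsilon$.

**Corollary 4.5.** *With probability at least $1-\delta$, Algorithm 1 achieves the following.*

1. *For $\varepsilon\in(0,p]$, it attains $J(\hat K)-J^*\le\varepsilon$ with the number of samples in (1.1).*
2. *For $\varepsilon\in(0,1]$, it attains $J(\hat K)\le(1+\varepsilon)J^*$ with $\tilde O(d^2(\tau_*/\varepsilon+\tau_0))$ samples.*
3. *Let $q=\sigma_{\min}(Q)$. For any $K_0\in\mathcal S$ and $\varepsilon\in(0,p]$, it attains $J(\hat K)-J^*\le\varepsilon$ with*
$$\tilde O\Big(\frac{d^2p^2}{q\,\varepsilon}+\frac{d^2J(K_0)}q\Big)$$
*samples. Here $\kappa$ is any bound on $2$, $\|\Theta\|$, $\|K_0\|$, $\|C\|$, $\|C^{-1}\|$ and $\sqrt{J_0/q}$.*
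4. *Let $M\ge2$ bound $\|\Theta\|$, $\|K_0\|$, $\|C\|$ and $\|C^{-1}\|$, and let $\rho=\max\{\rho(L_{K_0}),\rho(L_*)\}$. For a suitable $\kappa$ depending only on $n,M,\rho$, and for $\varepsilon\in(0,1]$, it attains $J(\hat K)\le(1+\varepsilon)J^*$ with*
$$\frac1{(1-\rho)\varepsilon}\cdot\mathrm{poly}\Big(d,\ \ln\frac M{(1-\rho)\varepsilon\delta}\Big)$$
*samples.*

*Proof.* Parts 1 and 2 follow from Theorem 4.4 and $p\le J^*$.

For part 3, equation (2.1) gives $L_K^\top P_KL_K\preceq(1-q/\|P_K\|)P_K$. Hence $\|L_K^t\|\le\sqrt{\|P_K\|/q}\;e^{-tq/(2\|P_K\|)}$. We may therefore take $\tau_*=2p/q$ and $\tau_0=2J_0/q$.

For part 4, let $L$ be an $n\times n$ matrix with $\rho(L)\le\rho$. Apply Cauchy's formula on the circle of radius $(1+\rho)/2$, and use $\|(zI-L)^{-1}\|\le\|zI-L\|^{n-1}/|\det(zI-L)|$. This gives
$$\|L^t\|\le\Big(\frac{2(1+\|L\|)}{1-\rho}\Big)^ne^{-t(1-\rho)/2}.\tag{4.6}$$
With $L=L_{K_0}$, this shows that $\ln J_0\le cn\ln\frac M{1-\rho}$. The same bound holds for $\ln(1+\|L_*\|)$, because $\|K^*\|^2\le MJ_0$. Applying (4.6) to $L_*$, we may take $\tau_0=\tau_*=2/(1-\rho)$ and $\ln\kappa=cn^2\ln\frac M{1-\rho}$. Now use part 2. ∎

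Part 3 is the direct comparison with [7], whose objective also counts the cost of the exploration noise. Since $p\le J(K_0)$, the bound is at most quadratic in $J(K_0)$. The next section shows that this exponent cannot be lowered.

## 5. Lower bounds

### 5.1. A lower bound for every method

A *method* chooses $u_0,\dots,u_{N-1}$ causally, possibly at random and with no limit on their size. It then outputs a gain $\hat K$.

**Theorem 5.1.** *Let $n\ge2$, $m\ge1$, $\tau\ge10$, $q>0$ and $N\ge1$. There is a finite family of systems with $Q=qI$, $R=qI$ and $K_0=0$ that has the following properties.*

*Each system satisfies Assumption 2.1 with $\kappa=\max\{2,q,1/q\}$ and $\tau_0=\tau_*=2\tau$. Each has $q\tau/3\le p\le5q\tau$ and $J_0\le5nq\tau$. For every method there is a system in the family on which, with probability at least $1/6$,*
$$J(\hat K)-J^*\ge c\,p\,\min\Big\{1,\ \frac{\min\{m,n\}\,n\,\tau}N\Big\}.$$

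*Proof.* Scaling the cost reduces the claim to $q=1$. Let $k=\min\{m,\lfloor n/2\rfloor\}$, so that $k\ge\min\{m,n\}/3$. Let $\alpha=1-1/\tau$. For $D\in\mathbb R^{k\times(n-k)}$ with $\|D\|\le1/\tau$, take
$$A=\begin{bmatrix}\alpha I_k&D\\0&\alpha I_{n-k}\end{bmatrix},\qquad B=\frac1\tau\begin{bmatrix}I_k&0\\0&0\end{bmatrix}.$$

*Step 1: the optimal gain.* If the last $n-k$ coordinates start at zero, the noise-free problem splits into $k$ scalar problems. So the upper left block of $P$ is $\pi I_k$, where
$$\pi=1+\alpha^2\pi/g,\qquad g=1+\pi/\tau^2.$$
We have $\pi\le1/(1-\alpha^2)\le\tau$, and hence $\alpha\le1/g\le1$. It follows that $\pi\ge1/(1-\alpha^3)\ge\tau/3$.

The upper left block of $L_*$ is $\phi I_k$ with $\phi=\alpha/g$, and $1-\alpha\phi=1/\pi$. The upper right block of the identity $P=Q+L_*^\top PA$ reads $P_{12}=\phi(\pi D+\alpha P_{12})$. Thus $\pi D+\alpha P_{12}=\pi^2D$. From $K^*=G^{-1}B^\top PA$, the upper right $k\times(n-k)$ block of $K^*$ is therefore $\chi D$, where
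$$\chi=\frac{\pi^2}{g\tau}\in\Big[\frac\tau{10},\tau\Big],\qquad L_*=\begin{bmatrix}\phi I&(1-\chi/\tau)D\\0&\alpha I\end{bmatrix}.$$
Both $\|A^t\|$ and $\|L_*^t\|$ are at most $\alpha^t+t\alpha^{t-1}/\tau\le2e^{-t/(2\tau)}$. This gives Assumption 2.1 and $\|P_{K_0}\|\le5\tau$, and hence the stated bounds on $p$ and $J_0$. Also $\|L_*-I\|\le3/\tau$, so $\sum_tL_*^tL_*^{t\top}\succeq(\tau/6)I$.

*Step 2: the cost gap controls the gain error.* Let $K\in\mathcal S$ and $e=\|K-K^*\|_F$. Since $C=I$ and $G\succeq I$, Lemma 2.3 shows that $\sum_t\|(K-K^*)L_K^t\|_F^2$ and $\sum_t\|L_K^t-L_*^t\|_F^2$ are both at most $J(K)-J^*$. Hence
$$e\sqrt{\tau/6}\le\Big(\sum_t\|(K-K^*)L_*^t\|_F^2\Big)^{1/2}\le(1+e)\sqrt{J(K)-J^*}.$$
Therefore
$$J(K)-J^*\ge\frac\tau{24}\min\{1,e^2\}.\tag{5.1}$$
This also holds for $K\notin\mathcal S$, where the left side is infinite.

*Step 3: testing.* We use Assouad's method [18]. Let $N'=\max\{N,kn\tau\}$ and $\epsilon^2=1/(16N'\tau)$. Let the entries of $D$ be independent and uniform on $\{\pm\epsilon\}$. Then $\|D\|\le\|D\|_F\le1/\tau$.

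The last $n-k$ coordinates of the state do not depend on the inputs or on $D$. Each has variance at most $\tau$. By the chain rule, changing the sign of one entry of $D$ changes the law of the data by a Kullback–Leibler divergence of at most $2\epsilon^2N\tau\le1/8$. By Pinsker's inequality, the total variation distance is at most $1/4$.

Thus each entry of the upper right block of $\hat K$ fails to have the sign of the corresponding entry of $D$ with probability at least $3/8$. So with probability at least $1/6$, at least a quarter of these entries fail. In that case,
$$\|\hat K-K^*\|_F^2\ge\tfrac14k(n-k)\chi^2\epsilon^2\ge c\,kn\tau/N'.$$
Some fixed $D$ has this property with probability at least $1/6$. The claim follows from (5.1) and $p\le5\tau$. ∎

The hard systems are stabilizable but not controllable, which is why the bound holds for inputs of any size. For $m\le n$ and $\varepsilon\le cp$, any method that succeeds with probability above $5/6$ needs $\Omega(mn\tau p/\varepsilon)$ samples. For $q=1$ and fixed dimensions, $\tau$, $p$ and $J_0$ have the same order. The bound is then $\Omega(J(K_0)^2/\varepsilon)$.

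### 5.2. A lower bound for white-noise exploration

A common way to explore is to add white noise to $K_0$. The next example shows that no choice of the noise covariance gives the guarantees of Theorem 4.4.

**Proposition 5.2.** *For each $M\ge2$ there are two systems with $n=3$, $m=2$, $K_0=0$ and $J_0\le4$ that satisfy Assumption 2.1 with $\tau_0=\tau_*=2$ and $\kappa$ polynomial in $M$, and that have the following property.*

*Suppose the inputs are i.i.d. centered Gaussian, with a covariance for which the stationary cost is at most $\gamma$. If $N\le M^2/(16\gamma)$, then any gain computed from the data has $J(\hat K)-J^*\ge1/256$ with probability at least $3/8$ on one of the two systems.*

*Proof.* Take $Q=\mathrm{diag}(1,M^{-2},1)$, $R=I$, and the coordinatewise dynamics
$$x_1^+=\tfrac12x_1\pm M^{-1}x_2+w_1,\qquad x_2^+=Mu_1+w_2,\qquad x_3^+=x_2+Mu_2+w_3.$$
The stationary variances under $K_0=0$ give $J_0\le\frac53+\frac14+2\le4$.

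In the noise-free problem, minimizing over $u_2$ leaves a scalar problem for the next value $\eta=\frac12x_1\pm x_2/M$ of the first coordinate. Its dynamics are $\eta^+=\frac12\eta\pm u_1$, its state weight is $1$, and its input weight is $2+M^2/(1+M^2)\le3$. Its optimal feedback is $u_1=\mp k\eta$ with $\frac18\le k<\frac12$. So $K^*_{11}=\pm k/2$, and $L_*$ has eigenvalues $\frac12-k,0,0$. The matrix $A$ has eigenvalues $\frac12,0,0$. The entries of both matrices are polynomial in $M$, so Cauchy's formula on the circle of radius $0.6$ gives Assumption 2.1.

With white inputs, $u_2$ is independent of the current $x_2$. Thus the stationary variance of $x_3$ is at least that of $x_2$, and the variance of $x_2$ is at most $\gamma$ at all times. The divergence between the two data laws is then at most $2\gamma N/M^2\le1/8$.

By Pinsker's inequality, on one of the systems $\hat K_{11}$ fails to have the sign of $K^*_{11}$ with probability at least $3/8$. In that case, keeping only the term $t=0$ in Lemma 2.3 gives $J(\hat K)-J^*\ge\|\hat K-K^*\|_F^2\ge1/256$. ∎

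On the same systems, Algorithm 1 reaches any constant accuracy at constant running cost with a number of samples polylogarithmic in $M$.

## 6. Conclusion

For $m\le n$ and small $\varepsilon$, the minimax sampling complexity of LQR is $mn\tau_*p/\varepsilon$ up to logarithmic factors. It is attained along a single trajectory, at a running cost comparable to that of the initial gain. The initial gain contributes only an additive term, and the conditioning contributes only logarithms.

Three questions remain open. We do not know whether the lower-order terms in (1.1) are necessary when $m\ll n$. Our lower bound does not match the upper bound when $m\gg n$. Finally, we do not know whether a model-free method can attain (1.1).

## Appendix A. Proofs from Section 2

*Proof of Lemma 2.2.* Let $x'_t$ be the states of $y$, and let $x_t=L_K^tx$. Multiply the hypothesis by $y_t^\top$ on the left and by $x_t$ on the right. This gives
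$$y_t^\top MZ^K_tx=x_t'^\top Xx_t-x_{t+1}'^\top Xx_{t+1}.$$
The sum over $t$ telescopes. ∎

*Proof of Lemma 2.3.* Substituting $u_t=-K^*x_t+G^{-1/2}\nu_t$ in the dynamics gives $y=h*\nu$. This is a bijection because $L_*$ is stable. By (2.2),
$$\|y_t\|_C^2+\|x_{t+1}\|_P^2=\|x_t\|_P^2+\|\nu_t\|^2.$$
Summing over $t$ gives $\|y\|_C=\|\nu\|_2$. By Lemma 2.2, $\langle Z^K-Z^*,CZ^*\rangle=0$. Expanding $\|Z^K\|_C^2$ then gives the last claim. ∎

## Appendix B. Proofs from Section 4

We use two standard inequalities.

*Gaussian concentration* [3]. Let $f\ge0$ be an $L$-Lipschitz function of a standard Gaussian vector. Then $\mathrm{Var}\,f\le L^2$ and $\mathbb P(|f-\mathbb Ef|>Lu)\le2e^{-u^2/2}$. Hence, with probability at least $1-\delta'$,
$$\big|f-\sqrt{\mathbb Ef^2}\big|\le L\big(1+\sqrt{2\ln(2/\delta')}\big).\tag{B.1}$$

*Self-normalized bound* [1, Theorem 1]. Let $z_t$ be $\mathcal F_t$-measurable. Let $\eta_t$ be $\mathcal F_{t+1}$-measurable and standard Gaussian given $\mathcal F_t$. Put $U_t=U_0+\sum_{j<t}z_jz_j^\top$ for a fixed $U_0\succ0$. Then with probability at least $1-\delta'$, for all $t$,
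$$\Big\|\sum_{j<t}\eta_jz_j\Big\|^2_{U_t^{-1}}\le\ln\frac{\det U_t}{\det U_0}+2\ln\frac1{\delta'}.\tag{B.2}$$

*Proof of Lemma 4.1.* All the vectors $\mu_t+\zeta_t$ lie in the range of $\bar V$ almost surely, so we may restrict to that range. Fix $y$ with $y^\top\bar Vy=1$, and let $f^2=\sum_t(y^\top(\mu_t+\zeta_t))^2$. Then $\mathbb Ef^2=1$. As a function of the noise, $f$ has Lipschitz constant at most
$$\sum_{j<W}\|Z_j^{0\top}y\|\le\sqrt{W\,y^\top\Sigma y}\le\sqrt{W/M}.$$
Apply (B.1) to a $\frac14$-net of the set $\{y:y^\top\bar Vy=1\}$, taken in the norm $\|\cdot\|_{\bar V}$ and having at most $9^d$ points. The supremum of the absolute value of a quadratic form on this set is at most twice its maximum on the net. This gives the claim. ∎

*Proof of Lemma 4.2.* We allow failure probability $\delta/10$ for each of the five parts.

(a) By Markov's inequality, we may assume $\sum_{t<N}\|w_t\|^2\le10nN/\delta$. Then $\hat J$ is moderate. The constraint in (4.1) gives $\|\hat s\|_2^2\le\kappa W\hat J$. Since $v_t=[K_0\ \ I]\hat s_t$, every probe is moderate. Let $\bar v_t=u_t+K_0x_t$ be the probe value applied at time $t$. Then
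$$z_t=\begin{bmatrix}0\\\bar v_t\end{bmatrix}+\sum_{j<t}Z_j^0\,(w_{t-1-j}+B\bar v_{t-1-j}).\tag{B.3}$$
So every $z_t$ is moderate, and the same formula without noise shows that every true response is moderate.

(b) Apply (B.2) to the kept steps, once for the first $S+1$ epochs and once for the replay. Take $\eta_t=y^\top w_t$, where $y$ ranges over a $\frac12$-net of the unit sphere with at most $5^n$ points. By (a), the logarithm of the ratio of determinants is at most $cd\Lambda$. So for each Gram matrix $U\in\{V_1,\dots,V_S,V\}$, the corresponding sum $F=\sum w_tz_t^\top$ satisfies $\|FU^{-1/2}\|\le c\sqrt{d\Lambda}$.

The estimation error is $(F-\kappa^{-2}\Theta)U^{-1}$, and $\|\kappa^{-2}\Theta U^{-1/2}\|\le1$. This proves (b) for large $c_0$.

(c) Let $t$ be a kept time, at step $i$ of a block in an epoch with probe $v^k$. By (B.3),
$$z_t=s_i^k+\zeta_t+e_t.$$
The remainder $e_t$ collects the older noise and the probes of earlier blocks. It involves only matrices $Z_j^0$ with $j\ge H$, so by (a) it is negligible. Hence replacing $z_t$ by $s^k_i+\zeta_t$ changes any of the Gram matrices by a negligible amount.

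Because the first block is discarded, $\zeta_t$ depends only on noise within the epoch. The probe is fixed before the epoch starts. So Lemma 4.1 applies to each epoch, conditionally on the past, with $M=\ell$ and $\bar V=rD_k+\ell\Sigma$. For $\delta'=\delta/(10N)$ it gives $\epsilon\le c\sqrt{d\Lambda/r}$, which is at most $1/4$ for large $c_2$.

Sum over the epochs, and absorb the negligible terms in $\kappa^{-2}I$. This gives the bounds on $V_k$. Epoch $0$ gives the bounds on $\hat J$, since $J_0-\mathrm{Tr}(C\Sigma)$ is negligible.

(d) All probes are fixed before the replay begins. Apply Lemma 4.1 to all of its kept steps at once, with $M=(S+1)\ell$ and $\bar V=\Gamma-\kappa^{-2}I$. This gives
$$\epsilon\le c\sqrt{\frac{d\Lambda}{(S+1)r}}\le\frac1{4\sqrt d}.$$
The negligible terms add less than $1/(4\sqrt d)$.

(e) The function $f=(\sum_{t<N}\|\xi_t\|_C^2)^{1/2}$ satisfies $\mathbb Ef^2\le NJ_0$. Its Lipschitz constant is at most $\sum_j\|C^{1/2}Z_j^0\|$. This is at most $2\sqrt{WJ_0}$, by the Cauchy–Schwarz inequality for $j<W$ and the negligible tail. Since $W\Lambda\le N$, the claim follows from (B.1). ∎
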